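\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,geometry,hyperref}

\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

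\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}

\title{\textbf{Causal measurement in quantum field theory:\\ arbitrary observables}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every measurement on a free scalar field in Minkowski space, including its state update, is a limit of measurements that are localized in bounded regions and exactly free of superluminal signaling. Convergence holds in trace norm for every state. This covers projective measurements of arbitrary observables, among them Sorkin's impossible measurement. The only exception is the massless field in $1+1$ dimensions, for which the statement is false. The regions must in general grow with the accuracy. For a massive field, a finite-dimensional apparatus coupled linearly to the field suffices.
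\end{abstract}

\section{Introduction}

In non-relativistic quantum mechanics every self-adjoint operator comes with a measurement. The Born rule gives the probabilities and the L\"uders rule gives the state afterwards. Sorkin observed that the second rule conflicts with relativity in quantum field theory (QFT): a projective measurement can carry a signal between two spacelike separated parties \cite{Sor}. Following Oeckl \cite{Oe1}, we call a measurement that never does so \emph{causally transparent}. Attempts to recover the measurements of quantum mechanics under this constraint face three issues.

A first issue is the range of observables. Projective measurements violate causal transparency even for a smeared field \cite{AlJu}. Gaussian measurements of a smeared field satisfy it \cite{Jub,Oe1}, while those of products of fields violate it in the cases studied in \cite{Jub}. Oeckl extended the Gaussian construction to linear observables that are extended in time and proved causal transparency in that setting \cite[Theorem~4.3]{Oe2}. Simmons, Papageorgiou, Christodoulou and Brukner obtained such measurements from a pointer model and traced their causality to the factorization of a local S-matrix \cite{SPCB}. In the scheme of \cite{Oe1,Oe2}, a non-linear observable is reached by measuring linear ones and computing a function of the outcomes.

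A second issue is the state after the measurement. The strongest results known to us are due to Mandrysch, Simmons and Navascu\'es \cite{MSN}, who build on the framework of Fewster and Verch \cite{FeVe,BFR,MaNa}. They use measurements whose non-selective part is a random displacement of the field. Within this class they approximate the outcome statistics of any local measurement, and they implement arbitrary state updates in a heralded, probabilistic way. The measurements of \cite{Oe1,Oe2} belong to the same class. However, this class cannot approximate even the projective measurement of the sign of a field with a success probability close to one (Theorem~\ref{thm:nogo}).

A third issue is the region in which the measurement takes place. Enlarging it weakens the causality constraint \cite{MSN}, so one might expect any measurement to become possible once enough time is allowed. In Minkowski space this is false. Signals can pass through every bounded region along light rays, and a measurement must not advance them.

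The aim of this paper is to show that the obstruction can nevertheless be removed at arbitrarily small cost. The main result is Theorem~\ref{thm:main}: \emph{every} measurement, with its statistics and its state update, is a limit of exactly causally transparent measurements in bounded regions. This holds for all masses and dimensions except the massless field in $1+1$ dimensions, where it fails. In particular, the observable need not be linear, the state update can be prescribed, and the probability of failure tends to zero.

The paper is about free fields. The mechanism that restores causality works on any globally hyperbolic spacetime, while the approximation theorem is proved for the real scalar field in Minkowski space. Our criterion for admissibility is causal transparency, as in \cite{Oe2}. This is weaker than realizability by a local apparatus \cite{BGNP,MSN}, and we provide an apparatus only for massive fields.

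The paper is organized as follows. Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:repair} introduces two modifications, compensation and screening, that together make a measurement causally transparent. Section~\ref{sec:mink} shows that both can be made negligible in Minkowski space and states the main theorem. Section~\ref{sec:massive} gives the apparatus and a rate of convergence for massive fields. Section~\ref{sec:limits} gives the complementary impossibility results, and Section~\ref{sec:outlook} a discussion. Proofs are collected in Appendices~\ref{app:repair}, \ref{app:mink} and~\ref{app:rest}.

\section{Locality and causality of measurement}
\label{sec:setting}

\subsection{Fields and regions}

We consider a free real scalar field on a globally hyperbolic spacetime in a Fock representation on $\cH$. The space $L$ of smooth real solutions with compactly supported Cauchy data is a dense real subspace of the one-particle space $\fh$, which is separable and infinite-dimensional. The symplectic form is $\omega=2\,\mathrm{Im}\langle\cdot,\cdot\rangle$. For $a\in\fh$, the field operator $\hat\phi(a)$ is the sum of the creation and annihilation operators of $a$. The Weyl operators $W(a)\defeq e^{\im\hat\phi(a)}$ act irreducibly, are strongly continuous in $a$, and satisfy
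\begin{equation}
 W(a)W(b)=e^{-\frac{\im}{2}\omega(a,b)}W(a+b),\qquad
 W(a)^*W(h)W(a)=e^{\im\omega(a,h)}W(h).
 \label{eq:weyl}
\end{equation}
On a vector $\psi$ with finitely many particles,
\begin{equation}
 \|\hat\phi(a_1)\cdots\hat\phi(a_k)\psi\|\le C_{k,\psi}\|a_1\|\cdots\|a_k\| .
 \label{eq:fock}
\end{equation}
Subspaces of $\fh$ are always understood to be real.

A \emph{region} is an open set $R$, with causal future and past $J^\pm(R)$. We write $L(R)$ for the solutions obtained by applying the causal propagator to test functions supported in $R$. This space contains every solution whose data on some Cauchy surface have compact support in $R$. A solution $a\in L$ vanishes on $R$ if and only if $\omega(a,L(R))=0$. The operators $W(a)$ with $a\in L(R)$ generate the von Neumann algebra $\fA(R)$. Algebras of spacelike separated regions commute.

\subsection{Instruments}

A measurement is described by an \emph{instrument}. This is given by a separable pointer space $\cH_{\mathrm p}$, an isometry $K=\sum_k K_k\otimes|k\rangle:\cH\to\cH\otimes\cH_{\mathrm p}$ and a positive-operator-valued measure $F$ on $\cH_{\mathrm p}$ \cite{Oza}. The quantum operation for a set $Y$ of outcomes is
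\begin{equation}
 \cI(Y)(\sigma)=\tr_{\mathrm p}\big((\id\otimes F(Y))K\sigma K^*\big).
\end{equation}
Free time evolution is implicit. In the language of \cite{Oe2}, $\cI(Y)$ is the operator form of a primitive probe. We write $\cI_*(\sigma)=\sum_kK_k\sigma K_k^*$ for the non-selective operation and $\cI^\dagger(X)=\sum_kK_k^*XK_k$ for its dual. A \emph{channel} is an instrument with a single outcome.

Let $\hat A$ be any self-adjoint operator, for instance a self-adjoint extension of a smeared component of the energy-momentum tensor. Its \emph{L\"uders instrument} for a countable partition $\{Y_k\}$ of $\R$ has $K_k=\chi_{Y_k}(\hat A)$. Its Gaussian instrument has $\cH_{\mathrm p}=L^2(\R)$ and $(K\psi)(q)\propto\exp(-(\hat A-q)^2/\epsilon^2)\psi$.

We adjoin to every outcome space one extra outcome, called \emph{failure}, which the measurement to be approximated never produces. For a state $\sigma$, that is, a density operator, set
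\begin{equation}
 \dist_\sigma(\cI,\cJ)\defeq\sup\sum_i\big\|\cI(Y_i)(\sigma)-\cJ(Y_i)(\sigma)\big\|_1 ,
\end{equation}
where the supremum runs over finite measurable partitions of the outcome space. This compares the outcome statistics and the conditional states together. We write $\cI_n\to\cJ$ if $\dist_\sigma(\cI_n,\cJ)\to0$ for every $\sigma$.

\begin{lem}\label{lem:conv}
This convergence is metrizable. It follows from strong convergence of the isometries at fixed $F$. If $\cI_n\to\cJ$ and channels $\cS_n$ converge to the identity, then $\cS_n\circ\cI_n\to\cJ$.
\end{lem}

\subsection{Causal transparency}

An instrument is \emph{localizable} in $R$ if all $K_k$ lie in $\fA(R)$. It is equivalent that $\cI^\dagger$ fixes every $X$ in the commutant $\fA(R)'$, since then $\sum_k[X,K_k]^*[X,K_k]=0$. A \emph{Sorkin pair} for $R$ consists of spacelike separated regions $R_1,R_2$ with
\begin{equation}
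 R_1\cap J^+(R)=\emptyset,\qquad R_2\cap J^-(R)=\emptyset .
\end{equation}
Thus a sender in $R_1$ acts before the measurement and a receiver in $R_2$ acts after it.

\begin{dfn}
An instrument $\cI$ is \emph{causally transparent in $R$} if it is localizable in $R$ and, for every Sorkin pair for $R$,
\begin{equation}
 \cI^\dagger(\fA(R_2))\subseteq\fA(R_1)' .
 \label{eq:ct}
\end{equation}
\end{dfn}

Condition \eqref{eq:ct} is the commutator form \cite{BJK} of the identity used in \cite{Oe1,Oe2},
\begin{equation}
 \tr(\mathcal M\circ\cI_*\circ\mathcal N(\sigma))=\tr(\mathcal M\circ\cI_*(\sigma)),
\end{equation}
required for all states $\sigma$, all non-selective $\mathcal N$ localizable in $R_1$ and all selective $\mathcal M$ localizable in $R_2$. Indeed, \eqref{eq:ct} implies this identity, and unitary $\mathcal N$ give the converse.

All causally transparent instruments constructed below have a stronger property. For every Sorkin pair,
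\begin{equation}
 \cI^\dagger(\fA(R_2))\subseteq\fA(R_2')\quad\text{for some region $R_2'\subseteq R_2\cup R$ spacelike to $R_1$}.
 \label{eq:strong}
\end{equation}
This can be iterated from the last to the first of any finite causally ordered sequence of such instruments. Their composites therefore do not signal either.

\subsection{Random displacements}

A \emph{random displacement} is a channel $\cS(\sigma)=\Ex\,W(z)\sigma W(z)^*$, where $z$ is a random vector in $\fh$. By \eqref{eq:weyl},
\begin{equation}
 \cS^\dagger(W(h))=\big(\Ex\,e^{\im\omega(z,h)}\big)\,W(h).
 \label{eq:rd}
\end{equation}
Hence $\cS$ is causally transparent in $R$ if $z$ takes values in $L(R)$. By strong continuity of $W$, random displacements converge to the identity when $\Ex\|z\|\to0$.

The non-selective probes of \cite{Oe2} are random displacements. To see this, Fourier transform the Gaussian in both branches of the path integral and integrate over the outcome. The same Weyl observable then appears in both branches, and the phases due to time ordering cancel.

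\section{Compensation and screening}
\label{sec:repair}

We call an instrument $\cJ$ \emph{diagonal at} $h\in\fh$ if $\cJ^\dagger(W(h))$ is a multiple of $W(h)$. Random displacements are diagonal at every $h$. It is enough for causal transparency that this holds at those $h$ which a receiver can use while the sender is able to influence the measurement. We arrange this in two steps.

\subsection{Regular instruments}

For a finite-dimensional subspace $V\subset\fh$ and a finite complex measure $M$ on $V\times V$, define
\begin{equation}
 \Phi_M(X)\defeq\int W(a)^*XW(a)\,W(\gamma)\;\xd M(a,\gamma).
\end{equation}
An instrument $\cJ$ is \emph{regular on $V$} if $\cJ^\dagger=\Phi_M$ for some $M$. Equivalently, $\cJ^\dagger(X)$ is an integral of terms $W(a)^*XW(b)$ with $a,b\in V$. Regularity is thus preserved by composition. If $V\subset L(R)$, a regular instrument is localizable in $R$. Regular instruments generalize the Weyl instruments of \cite{MSN}, where an approximation result of the following kind is also given.

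\begin{lem}\label{lem:dense}
Every instrument is a limit of regular instruments.
\end{lem}

We measure the sensitivity of $W(h)$ to the modes in $V$ by
\begin{equation}
 |h|_V\defeq\sup\{|\omega(a,h)|:a\in V,\ \|a\|\le1\}.
\end{equation}

\subsection{Compensation}

The first step deals with receivers of low sensitivity. The signal they obtain is weak. It can be cancelled exactly by performing, with small probability, another operation that sends the opposite signal.

\begin{prop}\label{prop:comp}
Let $\cJ$ be regular on $V$ and let $V_1,\dots,V_N\subseteq V$ be subspaces. Suppose that $\cJ$ is diagonal at every $h$ with $\min_j|h|_{V_j}=0$. For each $\eta>0$ there is an instrument $\cJ_\eta$, regular on $V$, with the following properties.
\begin{itemize}
\item[(a)] With probability $1-\delta_\eta$ it performs $\cJ$. Otherwise it applies a channel and reports failure.
\item[(b)] It is diagonal at every $h$ with $\min_j|h|_{V_j}\le\eta$.
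\item[(c)] $\delta_\eta\le C\int\min(1,\eta\|a\|)\,\xd|M|(a,\gamma)$, with $C$ independent of $\eta$.
\end{itemize}
In particular, $\dist_\sigma(\cJ_\eta,\cJ)\le2\delta_\eta\to0$ as $\eta\to0$.
\end{prop}

For $N=1$ and $V_1=V$ the hypothesis always holds, since $\cJ^\dagger$ fixes $W(h)$ when $\omega(V,h)=0$.

\subsection{Screening}

The second step deals with receivers of high sensitivity by adding noise. On $\R^n$ fix a radial Schwartz probability density $p$ whose Fourier transform vanishes outside the unit ball. One may take the normalized square of a real radial Schwartz function with Fourier support in the ball of radius $1/2$. By \emph{$\eta$-noise} on an $n$-dimensional subspace $V$ we mean a random vector $z\in V$ with density $\eta^np(\eta z)$. It satisfies
\begin{equation}
 \Ex\,e^{\im\omega(z,h)}=0\quad\text{if }|h|_V>\eta,\qquad \Ex\|z\|=C_n/\eta .
 \label{eq:noise}
\end{equation}
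This noise is large for small $\eta$. However, we need to add only the part of it that the receiver can see.

\begin{dfn}
Let $R_0\subseteq R$ be regions. A \emph{screen} for $(R_0,R)$ is a family of linear maps $P_1,\dots,P_N:L(R_0)\to L(R)$ with the following property. For every Sorkin pair for $R$ with $J^+(R_1)\cap R_0\ne\emptyset$, there is a $j$ such that $P_ja=a$ on $R_2$ for all $a\in L(R_0)$.
\end{dfn}

\begin{thm}\label{thm:screen}
Let $P_1,\dots,P_N$ be a screen for $(R_0,R)$. Let $\cJ$ be regular on $V\subset L(R_0)$, let $V_1,\dots,V_N\subseteq V$ be subspaces, and let $\cJ$ be diagonal at every $h$ with $\min_j|h|_{V_j}\le\eta$. Let $z_j$ be independent $\eta$-noises on $V_j$ and let $\cS$ be the random displacement by $\sum_jP_jz_j$. Then $\cS\circ\cJ$ is causally transparent in $R$ and satisfies \eqref{eq:strong}.
\end{thm}

\section{Minkowski space}
\label{sec:mink}

We now consider the field of mass $m\ge0$ in Minkowski space with $d\ge1$ space dimensions. Unless stated otherwise, $(d,m)\ne(1,0)$. With $E(\bk)=\sqrt{\bk^2+m^2}$, a solution $a$ corresponds to the vector
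\begin{equation}
 (2E(\bk))^{-1/2}\big(E(\bk)\,\hat a(0,\bk)+\im\,\partial_t\hat a(0,\bk)\big)
 \label{eq:onep}
\end{equation}
in $\fh=L^2(\R^d)$, where $\hat a$ is the spatial Fourier transform. The \emph{velocity} $\bv$ is the operator of multiplication by $\bk/E(\bk)$. We write $D_T\defeq\{|t|+|\bx|<T\}$ for the double cone of radius $T$.

\subsection{Screens near the light cone}

For real $g\in C_c^\infty(\R^d)$ and $a\in L$, let $P_{g,\tau}a$ be the solution whose Cauchy data at time $\tau$ are those of $a$ multiplied by $g(\by/\tau)$. We call $g_1,\dots,g_N\in C_c^\infty(\R^d)$ a \emph{covering family} if $0\le g_j\le1$ and the interiors of the sets $\{g_j=1\}$ cover the unit sphere.

A sender who acts before a large double cone and can influence its center must act in the distant past. The receiver then sees only a small cap of the outgoing wave front. This is the content of the first statement below. The second is a version of the existence of the asymptotic velocity in scattering theory \cite{DeGe}.

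\begin{lem}\label{lem:cap}
For every $\ell>0$, every covering family and all sufficiently large $\tau$, the maps $P_{g_j,\tau}$ form a screen for $(D_\ell,D_{2\tau+2\ell})$.
\end{lem}

\begin{lem}\label{lem:vel}
For $a\in L$ we have $P_{g,\tau}a\to g(\bv)a$ in $\fh$ as $\tau\to\infty$.
\end{lem}

The screening noise therefore becomes small if the modes in $V_j$ have no velocities in the support of $g_j$. Such modes are not strictly localized, but a small Bogoliubov transformation corrects this.

\begin{lem}\label{lem:bog}
Let $V\subset\fh$ be finite-dimensional. There are invertible symplectic maps $S_n$ of $\fh$ and unitaries $\Gamma_n$ on $\cH$ such that $S_nV\subset L$ and $\Gamma_nW(a)\Gamma_n^*=W(S_na)$, with $S_n\to\id$ in norm and $\Gamma_n\to\id$ strongly.
\end{lem}

Call an instrument \emph{attainable} if it is a limit of instruments each of which is causally transparent, and satisfies \eqref{eq:strong}, in some $D_T$. By Lemma~\ref{lem:conv}, limits of attainable instruments are attainable. The preceding results combine into a criterion.

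\begin{prop}\label{prop:crit}
Let $\cJ$ be regular on $V$, let $g_1,\dots,g_N$ be a covering family, and let $V_j\subseteq V$ be subspaces with $g_j(\bv)V_j=0$. If $\cJ$ is diagonal at every $h$ with $\min_j|h|_{V_j}=0$, then $\cJ$ is attainable.
\end{prop}

\subsection{Modes that travel at the speed of light}

For $m>0$, modes of bounded momentum have velocities bounded away from the unit sphere. Proposition~\ref{prop:crit} applies to them with $N=1$ and $V_1=V$. For $m=0$ all velocities lie on the unit sphere, so $\sum_j\|g_j(\bv)a\|^2\ge\|a\|^2$. Noise that screens all of $V$ in every direction then stays large.

The way out is that a receiver sees only one direction. We split each mode into many small pieces according to velocity. We then construct a channel that acts exactly as screening noise on any single piece, but is close to the identity as a whole.

\begin{lem}\label{lem:quiet}
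Fix $\eta>0$. For every finite family $f_1,\dots,f_s\in\fh$ with $\langle f_i,f_j\rangle=0$ for $i\neq j$ and $\sum_i\|f_i\|^2\le1$, there is a channel $\cT$, regular on their span, with the following properties.
\begin{itemize}
\item[(a)] If $\omega(f_i,h)\ne0$ for at most one $i$, then $\cT$ is diagonal at $h$. If in addition $\max_i|\omega(f_i,h)|>\eta$, then $\cT^\dagger(W(h))=0$.
\item[(b)] $\cT$ converges to the identity along any sequence of families with $\max_i\|f_i\|\to0$.
\end{itemize}
\end{lem}

In the proof, the noise on each piece is written as a mixture of a very gentle operation and a rare disturbing one. We let all the rare events occur together. No single piece reveals this correlation, and the probability of a disturbance does not grow with the number of pieces.

\subsection{Measuring arbitrary observables}

\begin{thm}\label{thm:main}
Let $(d,m)\ne(1,0)$ and let $\cJ$ be any instrument on $\cH$. There are $T_n<\infty$ and instruments $\cI_n$, causally transparent in $D_{T_n}$ and satisfying \eqref{eq:strong}, such that
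\begin{equation}
 \lim_{n\to\infty}\dist_\sigma(\cI_n,\cJ)=0\qquad\text{for every state }\sigma .
\end{equation}
\end{thm}

This applies to the L\"uders and Gaussian instruments of every self-adjoint operator, and to the projective measurements of \cite{Sor}. The sequence does not depend on the state. Each $\cI_n$ satisfies \eqref{eq:ct} exactly, whatever the energy available to sender and receiver. The probability of failure tends to zero, so no post-selection is involved.

\section{Massive fields}
\label{sec:massive}

For a massive field there is a second construction, with a direct interpretation as an apparatus. Take times $t_0<\dots<t_r$ and let $C_i$ be the open double cone with tips $(t_{i-1},\mathbf 0)$ and $(t_i,\mathbf 0)$. A \emph{sequential instrument} starting at $t_0$ has a finite-dimensional pointer space and the isometry
\begin{equation}
 K\psi=U_r\cdots U_1(\psi\otimes|0\rangle),\qquad
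 U_i=\exp\big(\im\,\hat\phi(a_i)\otimes\Pi_i\big)(\id\otimes u_i).
 \label{eq:seq}
\end{equation}
Here $a_i\in L(C_i)$, while $\Pi_i$ is a projector and $u_i$ a unitary on the pointer space. Each step is a von Neumann coupling to one linear observable. Between the steps the pointer is manipulated on its own.

\begin{thm}\label{thm:seq}
Every sequential instrument is causally transparent in $C_1\cup\dots\cup C_r$ and satisfies \eqref{eq:strong}. If $m>0$, then for every $t_0$, every instrument is a limit of sequential instruments starting at $t_0$.
\end{thm}

Two known ideas enter the second statement. In a massive theory the observables of a forward light cone act irreducibly \cite{SaWo}, and repeated couplings to a controlled ancilla can generate general operations \cite{LlVi}.

For massive fields Theorem~\ref{thm:screen} also yields a rate.

\begin{prop}\label{prop:rate}
Let $m>0$ and let $\cJ$ be regular on $V\subset L$ with $\int\|a\|\,\xd|M|<\infty$. For large $T$ there are instruments $\cI_T$, causally transparent in $D_T$, such that $\dist_\sigma(\cI_T,\cJ)=O(T^{-k})$ for every $k$, whenever $\cJ_*(\sigma)$ has finite mean particle number.
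\end{prop}

An example is the projective test of whether the localized oscillator $\hat\phi(a)^2+\hat\phi(b)^2$, with $a,b\in L$ and $\omega(a,b)\neq0$, is in a given level. The projector is an integral of Weyl operators against a Schwartz function.

\section{Limits of causal measurement}
\label{sec:limits}

Theorem~\ref{thm:main} uses growing regions, goes beyond random displacements, and excludes one theory. All three features are necessary. For $(d,m)=(1,0)$ we take, as usual, the theory of the derivative of the field, in which $L$ and $L(R)$ are restricted to solutions with $\int\partial_ta\,\xd x=0$.

\begin{thm}\label{thm:nogo}
Let $0\ne f\in L$ and let $\cL$ be the L\"uders instrument for the sign of $\hat\phi(f)$.
\begin{itemize}
\item[(a)] $\cL$ is not a limit of instruments whose non-selective parts are random displacements.
\item[(b)] If $(d,m)\ne(1,0)$, there is no bounded region $R$ such that $\cL$ is a limit of instruments causally transparent in $R$.
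\item[(c)] If $(d,m)=(1,0)$ and $f$ is right-moving, $\cL$ is not a limit of instruments causally transparent in bounded regions, even if the regions vary.
\end{itemize}
\end{thm}

The signaling mechanism is that of Albertini and Jubb \cite{AlJu}. The additional input for (b) is that a suitable Sorkin pair exists for every $f$ and every bounded region.

\section{Discussion and Outlook}
\label{sec:outlook}

Sorkin's argument excludes certain measurements as exact operations. Theorem~\ref{thm:main} shows that, with one exception, it imposes no limit on how well they can be approximated. What causality constrains is the size of the region needed for a given accuracy. Since the outcome should be used only in the common future of that region \cite{Jub,MSN}, this size is also a waiting time.

The exception has a simple origin. Our proof needs the distribution of velocities in every mode to have no atoms. For the massless field in $1+1$ dimensions, a finite part of a mode travels along a single null direction. The receiver then sees it undiminished at any distance.

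Several questions remain open. We have given no rate of convergence for massless fields and no quantitative lower bound on the size of the region. We have not shown that our instruments can be realized with a probe field in the sense of \cite{FeVe}. For massless fields we have no apparatus at all, and the causal but unrealizable channels of \cite{MSN} show that this is a separate question. Finally, Theorem~\ref{thm:screen} holds on curved spacetimes, but the cost of screening will depend on their asymptotic structure. Interacting fields, for which see \cite{GrRe}, require other methods, since we rely on the Weyl relations throughout.

\appendix
\numberwithin{equation}{section}

\section{Proofs for compensation and screening}
\label{app:repair}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Splitting a self-adjoint trace class operator $\varrho$ on $\cH\otimes\cH_{\mathrm p}$ into positive and negative parts gives
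\begin{equation}
 \sum_i\big\|\tr_{\mathrm p}((\id\otimes F(Y_i))\varrho)\big\|_1\le\|\varrho\|_1 .
 \label{eq:contr}
\end{equation}
Hence $\dist_\sigma$ is $2$-Lipschitz in $\sigma$. A countable dense set of states therefore determines the convergence, which is thus metrizable. If isometries $K^{(n)}$ converge strongly to $K$, then $K^{(n)}\sigma K^{(n)*}\to K\sigma K^*$ in trace norm, and \eqref{eq:contr} gives the second claim. Finally,
\begin{equation}
 \dist_\sigma(\cS_n\circ\cI_n,\cJ)\le\dist_\sigma(\cI_n,\cJ)+\big\|(\cS_n\otimes\mathrm{id})(K\sigma K^*)-K\sigma K^*\big\|_1 ,
 \label{eq:split}
\end{equation}
where $K$ is the isometry of $\cJ$. The contractions $\cS_n\otimes\mathrm{id}$ converge to the identity on product operators. These span a dense subspace, so the last term tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Adjoin to the pointer space a vector $|0\rangle$, which is read as failure. Let $Z$ be the partial isometry that sends $\psi\otimes|0\rangle$ to $K\psi$ and vanishes on the orthogonal complement. The operators $W(a)\otimes|k\rangle\langle l|$ with $a\in L$ span a strongly dense $*$-algebra. Apply Kaplansky's density theorem and compress to the block containing $Z$. This gives contractions $Z_n$ with $Z_n\to Z$ and $Z_n^*\to Z^*$ strongly, each of which is a finite sum of terms $c\,W(a)\otimes|k\rangle\langle0|$ with $k\ne0$. Define isometries
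\begin{equation}
 K^{(n)}\psi\defeq-\im\exp\Big(\frac{\im\pi}{2}(Z_n+Z_n^*)\Big)(\psi\otimes|0\rangle).
 \label{eq:kn}
\end{equation}
Since $Z+Z^*$ exchanges $\psi\otimes|0\rangle$ and $K\psi$, we have $K^{(n)}\to K$ strongly. Each $K^{(n)}$ has finitely many non-zero components. They are absolutely summable series of Weyl operators over the span of the finitely many vectors $a$ in $Z_n$. The corresponding instrument is therefore regular.
\end{proof}

\begin{lem}\label{lem:inj}
If $\lambda$ is a finite complex measure on a finite-dimensional $V\subset\fh$ and $\int W(\gamma)\,\xd\lambda(\gamma)=0$, then $\lambda=0$.
\end{lem}
\begin{proof}
Conjugation with $W(h)$ gives $\int e^{\im\omega(h,\gamma)}W(\gamma)\,\xd\lambda(\gamma)=0$. Every linear functional on $V$ has the form $\omega(h,\cdot)$. By uniqueness of the Fourier transform, the measure $\langle\psi',W(\gamma)\psi\rangle\,\xd\lambda(\gamma)$ vanishes for all $\psi,\psi'$. For $\psi'=W(\gamma_0)\psi\ne0$ the continuous prefactor is non-zero near $\gamma_0$. Hence $\lambda$ vanishes near every $\gamma_0$.
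\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Let $M'$ be the restriction of $M$ to $\gamma\ne0$. Then $\cJ^\dagger(W(h))$ differs by a multiple of $W(h)$ from
\begin{equation}
 \Phi_{M'}(W(h))=W(h)\int e^{\im\omega(a,h)}W(\gamma)\,\xd M'(a,\gamma).
 \label{eq:off}
\end{equation}
If $\cJ$ is diagonal at $h$, Lemma~\ref{lem:inj} shows that the $\gamma$-marginal of $e^{\im\omega(a,h)}\xd M'$ vanishes. In particular, $\Phi_{M'}(\id)=0$.

Let $\pi_j$ be the real orthogonal projection of $V$ onto $V_j$. As $h$ ranges over the vectors with $|h|_{V_j}=0$, the expression $\omega(a,h)$ ranges over all linear functionals of $a-\pi_ja$. By the hypothesis and uniqueness of the Fourier transform, the image of $M'$ under $(a,\gamma)\mapsto(a-\pi_ja,\gamma)$ is zero.

We first isolate the low frequency part of $M'$ by a classical device of harmonic analysis \cite[Section~2.6]{Rud}. On $V_j$ choose a Schwartz function $\varphi_j$ whose Fourier transform equals one on the unit ball. Let $\nu_j$ be the measure on $V_j$ with density $\eta^{\dim V_j}\varphi_j(\eta a)$. Its total variation $\|\nu_j\|$ does not depend on $\eta$, and $\int e^{\im\omega(a,h)}\xd\nu_j(a)=1$ if $|h|_{V_j}\le\eta$. Write $\varepsilon_a$ for the point mass at $a$ and $*$ for convolution in the variable $a$. Subtracting the vanishing image measure gives
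\begin{equation}
 \|M'*\nu_j\|\le\int\|\varepsilon_a*\nu_j-\varepsilon_{a-\pi_ja}*\nu_j\|\,\xd|M'|
 \le C\int\min(1,\eta\|a\|)\,\xd|M| .
 \label{eq:low}
\end{equation}
Set
\[
 \nu\defeq\varepsilon_0-(\varepsilon_0-\nu_1)*\cdots*(\varepsilon_0-\nu_N),\qquad B\defeq M'*\nu,\qquad b\defeq\|B\| .
\]
Every term in the expansion of $\nu$ contains a factor $\nu_j$. Hence $b$ obeys the bound \eqref{eq:low} with another constant. Moreover, by \eqref{eq:off},
\begin{equation}
 \Phi_B(W(h))=\Phi_{M'}(W(h))\qquad\text{if }\min_j|h|_{V_j}\le\eta .
 \label{eq:agree}
\end{equation}

Next we subtract $\Phi_B$ by adding a completely positive map. Write $\xd B=\zeta\,\xd|B|$ with $|\zeta|=1$, and define
\begin{equation}
 \Psi(X)\defeq\frac12\int\big(\id-\zeta W(\gamma)\big)^*\,W(a)^*XW(a)\,\big(\id-\zeta W(\gamma)\big)\,\xd|B|(a,\gamma).
\end{equation}
Expanding the product gives
\begin{equation}
 \Psi(X)=b\,\cD^\dagger(X)-\tfrac12\big(\Phi_B(X)+\Phi_B(X^*)^*\big),
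 \label{eq:psi}
\end{equation}
where $\cD$ is a random displacement. Since $\Phi_B(\id)=\Phi_{M'}(\id)=0$, we have $\Psi(\id)=b\,\id$.

Let $\min_j|h|_{V_j}\le\eta$. Apply \eqref{eq:agree} to $h$ and $-h$, and use $\cJ^\dagger(W(-h))^*=\cJ^\dagger(W(h))$. Then \eqref{eq:psi} shows that $\Psi(W(h))$ equals $-\cJ^\dagger(W(h))$ up to a multiple of $W(h)$.

If $b=0$, take $\cJ_\eta=\cJ$ and $\delta_\eta=0$. Otherwise set $\delta_\eta=b/(1+b)$ and let the failure channel have the dual $\Psi/b$. In both cases $\cJ_\eta^\dagger=(\cJ^\dagger+\Psi)/(1+b)$, and (a)--(c) follow. Dominated convergence gives $\delta_\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:screen}]
Both $\cJ$ and $\cS$ are localizable in $R$. Fix a Sorkin pair and $h\in L(R_2)$. By \eqref{eq:rd},
\begin{equation}
 (\cS\circ\cJ)^\dagger(W(h))=\Big(\prod_j\Ex\,e^{\im\omega(P_jz_j,h)}\Big)\,\cJ^\dagger(W(h)).
 \label{eq:sj}
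\end{equation}
Suppose first that $J^+(R_1)\cap R_0=\emptyset$. Then $R_0$ is spacelike to $R_1$. By regularity, \eqref{eq:sj} lies in $\fA(R_2')$ with $R_2'=R_2\cup R_0$.

Otherwise there is a $j$ with $\omega(P_ja,h)=\omega(a,h)$ for all $a\in V$. If $|h|_{V_j}>\eta$, the $j$th factor in \eqref{eq:sj} vanishes by \eqref{eq:noise}. If $|h|_{V_j}\le\eta$, then $\cJ$ is diagonal at $h$. Either way \eqref{eq:sj} is a multiple of $W(h)$, and we take $R_2'=R_2$.

The operators $W(h)$ span an ultraweakly dense subspace of $\fA(R_2)$, and the dual map is ultraweakly continuous. This proves \eqref{eq:strong}, which implies \eqref{eq:ct}.
\end{proof}

\section{Proofs in Minkowski space}
\label{app:mink}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Let $\tau\ge2\ell$ and $T=2\tau+2\ell$. The data of $a\in L(D_\ell)$ at time $\tau$ are supported in the ball $|\by|\le\tau+\ell$, which lies in $D_T$. Thus $P_{g_j,\tau}a\in L(D_T)$.

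Consider a Sorkin pair for $D_T$ and a point $x=(-t,\bx)\in R_1$ whose causal future meets $D_\ell$. Then $\rho\defeq|\bx|<t+\ell$. Since $x\notin J^+(D_T)$, also $\rho\ge T-t$. Hence $t>\tau$.

Suppose that $r\defeq|\by|\le\tau+\ell$ and $(\tau,\by)\notin J^+(x)$, that is, $|\by-\bx|>\tau+t$. The triangle inequality gives
\begin{equation}
 r>\tau-\ell,\qquad \rho>t-\ell\ge t/2 .
 \label{eq:shell}
\end{equation}
With $\bn\defeq-\bx/\rho$ we obtain
\[
 2\rho\,(r-\by\cdot\bn)=(r+\rho)^2-|\by-\bx|^2\le(\tau+t+2\ell)^2-(\tau+t)^2\le10\ell t .
\]
Therefore $|\by-r\bn|^2=2r(r-\by\cdot\bn)\le30\ell\tau$, and so $|\by/\tau-\bn|\le7\sqrt{\ell/\tau}$.

By compactness of the sphere, for large $\tau$ every ball of this radius centered on the sphere lies in some set $\{g_j=1\}$. Choose this $j$, or any $j$ if there is no point $\by$ as above. The data of $a-P_{g_j,\tau}a$ at time $\tau$ are then supported in $J^+(x)\cap D_T$. This solution is thus supported in $J^+(x)\cup J^-(D_T)$, which does not meet $R_2$.
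\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vel}]
Write $g(\by)=\int e^{\im\bq\cdot\by}\tilde g(\bq)\,\xd\bq$ with $\tilde g$ a Schwartz function, and put $\bk'=\bk-\bq/\tau$. Let $w=E\hat a+\im\partial_t\hat a$ at time zero. This function is continuous and rapidly decreasing. By \eqref{eq:onep}, $P_{g,\tau}a$ is the vector
\begin{equation}
 \frac{e^{\im\tau E(\bk)}}{\sqrt{2E(\bk)}}\int\tilde g(\bq)\Big(e^{-\im\tau E(\bk')}w(\bk')+\big(E(\bk)-E(\bk')\big)\hat a(\tau,\bk')\Big)\xd\bq .
 \label{eq:pg}
\end{equation}
We have $|E(\bk)-E(\bk')|\le|\bq|/\tau$ and
\[
 |\hat a(\tau,\bk')|\le|\hat a(0,\bk')|+\min\big(\tau,1/E(\bk')\big)\,|\partial_t\hat a(0,\bk')| .
\]
For $\bk\ne0$ the second term in the bracket of \eqref{eq:pg} therefore tends to zero, while $\tau(E(\bk)-E(\bk'))\to\bq\cdot\bv$. For $\tau\ge1$ and every $n$, the bracket is bounded by $C_n(1+|\bq|)^{n+1}(1+|\bk|)^{-n}$. Thus \eqref{eq:pg} converges pointwise to $g(\bv)w/\sqrt{2E}$ and is bounded by $C_n'E^{-1/2}(1+|\bk|)^{-n}$. For large $n$ this bound is square integrable because $(d,m)\ne(1,0)$. Dominated convergence concludes the proof.
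\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bog}]
Let $a_1,\dots,a_r$ be a basis of $V$. Choose successively $e_1,\dots,e_r\in\fh$ with $\omega(a_i,e_j)=\delta_{ij}$ and $\omega(e_i,e_j)=0$, keeping all these vectors linearly independent. This is possible since $\fh$ is infinite-dimensional.

A dense subspace meets any closed affine subspace of finite codimension in a dense subset of the latter. We can therefore choose successively arbitrarily small vectors $c_i$ with $a_i+c_i\in L$, such that $c_i$ is symplectically orthogonal to all $a_j$, all $e_j$ and the previous $c_j$. The operators $\hat\phi(e_i)$ and $\hat\phi(c_j)$ all commute strongly. Define
\[
 Sx\defeq x+\sum_i\big(\omega(x,e_i)c_i+\omega(x,c_i)e_i\big),\qquad
 \Gamma\defeq\exp\Big(\im\sum_i\hat\phi(e_i)\hat\phi(c_i)\Big).
\]
Then $Sa_i=a_i+c_i\in L$, and $S$ is invertible because $(S-\id)^2=0$. From $W(x)^*\hat\phi(e)W(x)=\hat\phi(e)+\omega(x,e)$ and \eqref{eq:weyl} we get
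\[
 \Gamma W(x)\Gamma^*=W(x)\,W(Sx-x)\,e^{\im\sum_i\omega(x,e_i)\omega(x,c_i)}=W(Sx).
\]
In particular $S$ is symplectic. As the $c_i$ tend to zero at fixed $e_i$, we have $S\to\id$ in norm, and $\Gamma\to\id$ strongly by \eqref{eq:fock}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
By Proposition~\ref{prop:comp} it suffices to show that $\cJ_\eta$ is attainable for each fixed $\eta$. Let $K$ be its isometry. With $S_n,\Gamma_n$ from Lemma~\ref{lem:bog}, let $\cJ_{\eta,n}$ have the isometry $(\Gamma_n\otimes\id)K\Gamma_n^*$. Then $\cJ_{\eta,n}\to\cJ_\eta$.

The instrument $\cJ_{\eta,n}$ is regular on $S_nV$, which lies in $L(D_{\ell_n})$ for some $\ell_n$. It is diagonal at $h$ whenever $\cJ_\eta$ is diagonal at $S_n^{-1}h$. We have $|S_n^{-1}h|_{V_j}\le\|S_n\|\,|h|_{S_nV_j}$. For large $n$ it is therefore diagonal whenever $\min_j|h|_{S_nV_j}\le\eta/2$.

By Lemmas~\ref{lem:cap} and~\ref{lem:vel}, choose $\tau_n$ such that the maps $P_{g_j,\tau_n}$ form a screen for $(D_{\ell_n},D_{2\tau_n+2\ell_n})$ and differ from $g_j(\bv)$ on $S_nV$ by at most $1/n$ in norm. Apply Theorem~\ref{thm:screen} with $\eta/2$-noises on the spaces $S_nV_j$. It gives a random displacement $\cS_n$ such that $\cS_n\circ\cJ_{\eta,n}$ is causally transparent and satisfies \eqref{eq:strong}.

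For $a\in S_nV_j$ we have $g_j(\bv)S_n^{-1}a=0$, and hence
\[
 \|P_{g_j,\tau_n}a\|\le\big(1/n+\|\id-S_n^{-1}\|\big)\|a\| .
\]
By \eqref{eq:noise} the mean norm of the displacement tends to zero. Lemma~\ref{lem:conv} gives $\cS_n\circ\cJ_{\eta,n}\to\cJ_\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quiet}]
Discard any vanishing $f_i$. If none remain, take the identity channel. Set
\[
 \mu\defeq\max_i\|f_i\|,\qquad\Lambda\defeq\mu^{-1/3},\qquad r\defeq\mu\Lambda^2=\mu^{1/3},\qquad\delta\defeq1-e^{-2r}.
\]
The operators $y_i\defeq\hat\phi(f_i)/\|f_i\|$ commute strongly. Let $z_1,\dots,z_s$ be independent real random variables with a fixed even Schwartz density whose Fourier transform vanishes outside $[-\eta,\eta]$. Define
\begin{equation}
 \Theta_i\defeq z_i\|f_i\|\Big(y_i-\chi_{[-\Lambda,\Lambda]}(z_i)\,\Lambda\sin(y_i/\Lambda)\Big),\qquad
 \cG_i(\sigma)\defeq\Ex\,e^{\im\Theta_i}\sigma e^{-\im\Theta_i}.
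\end{equation}

We show that $\cG_i$ is the dominant part of a random displacement. In terms of the Weyl operator $w_i\defeq e^{\im y_i/\Lambda}$,
\[
 e^{\im\Theta_i}=W(z_if_i)\exp\big(-\tfrac t2(w_i-w_i^{-1})\big)=W(z_if_i)\sum_{k\in\mathbb Z}c_k(t)\,w_i^k ,
\]
where the real number $t$ depends on $z_i$ and $|t|\le r$. Let $\beta_k$ be the Laurent coefficients of $\exp(\frac r2(w+w^{-1}))$. Comparing power series gives $|c_k(t)|\le\beta_k$, and $\sum_k\beta_k=e^r$. By the Cauchy--Schwarz inequality the matrix $e^r\beta_k\delta_{kl}-c_k\overline{c_l}$ is positive. Consider the random displacement
\[
 \cD_i(\sigma)\defeq e^{-r}\sum_k\beta_k\,\Ex\,W(z_if_i)\,w_i^k\,\sigma\,w_i^{-k}\,W(z_if_i)^* .
\]
It follows that $\cD_i-e^{-2r}\cG_i$ is completely positive. Hence
\begin{equation}
 \cD_i=(1-\delta)\,\cG_i+\delta\,\cF_i
 \label{eq:mix}
\end{equation}
for a channel $\cF_i$. All three channels are regular on $\R f_i$. The weight $\delta$ is the same for all $i$, and we define
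\begin{equation}
 \cT\defeq(1-\delta)\,\cG_1\circ\cdots\circ\cG_s+\delta\,\cF_1\circ\cdots\circ\cF_s .
\end{equation}

For (a), suppose that $\omega(f_i,h)=0$ for $i\ne j$. The maps $\cG_i^\dagger$ and $\cF_i^\dagger$ fix every operator that commutes with $y_i$. For $i\ne j$ this includes $W(h)$ and its images under $\cG_j^\dagger$ and $\cF_j^\dagger$. By \eqref{eq:mix}, $\cT^\dagger(W(h))=\cD_j^\dagger(W(h))$. This is a multiple of $W(h)$ containing the factor $\Ex\,e^{\im z_j\omega(f_j,h)}$, which vanishes if $|\omega(f_j,h)|>\eta$.

For (b), let $\psi$ be a unit vector with finitely many particles and put $\Theta=\sum_i\Theta_i$. The vectors $\Theta_i\psi$ are independent and odd in $z_i$, so the cross terms in $\Ex\|\Theta\psi\|^2$ vanish. Using $|y-\Lambda\sin(y/\Lambda)|\le|y|^3/\Lambda^2$ and \eqref{eq:fock}, we obtain
\[
 \Ex\|\Theta\psi\|^2\le C_\psi\sum_i\|f_i\|^2\Big(\Lambda^{-4}\,\Ex\,z_1^2+\Ex\big[z_1^2;\,|z_1|>\Lambda\big]\Big).
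\]
This tends to zero with $\mu$, and so does $\delta$. For $\sigma=|\psi\rangle\langle\psi|$,
\[
 \|\cT(\sigma)-\sigma\|_1\le2\delta+2\big(\Ex\|\Theta\psi\|^2\big)^{1/2}.
\]
Such states span a dense subspace of the trace class, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that $\cJ$ is attainable. By Lemma~\ref{lem:dense} we may assume that $\cJ$ is regular on some $V\neq0$. By Proposition~\ref{prop:comp} with $N=1$ and $V_1=V$, we may further assume that, for some $\eta>0$, it is diagonal whenever $|h|_V\le\eta$. Let $a_1,\dots,a_n$ be a real orthonormal basis of $V$.

Partition velocity space into half-open cubes $Q$ of side $\theta$. Color them with $2^d$ colors according to the parities of their integer coordinates. A set of diameter less than $\theta$ meets at most one cube of each color. For the finitely many cubes that meet the closed unit ball, put
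\[
 f_{\alpha,Q}\defeq\chi_Q(\bv)\,a_\alpha,\qquad\text{so that}\quad a_\alpha=\sum_Qf_{\alpha,Q}.
\]
A non-empty level set of $\bk\mapsto\bk/E(\bk)$ is a point if $m>0$ and a ray if $m=0$. Since $(d,m)\ne(1,0)$, it has Lebesgue measure zero. The compactly supported measure $Y\mapsto\|\chi_Y(\bv)a_\alpha\|^2$ thus has no atoms, and
\begin{equation}
 \max_{\alpha,Q}\|f_{\alpha,Q}\|\to0\qquad\text{as }\theta\to0 .
 \label{eq:small}
\end{equation}

For each $\alpha$ and each color, apply Lemma~\ref{lem:quiet} to the vectors $f_{\alpha,Q}$ of that color, with parameter $\eta'\defeq2^{-d}\eta/\sqrt n$. Let $\cT_\theta$ be the composite of the resulting $2^dn$ channels. Their number does not depend on $\theta$. By \eqref{eq:small} and Lemmas~\ref{lem:quiet}(b) and~\ref{lem:conv}, we have $\cT_\theta\circ\cJ\to\cJ$ as $\theta\to0$. It remains to show that $\cT_\theta\circ\cJ$ is attainable for fixed $\theta$.

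This instrument is regular on the span of all $f_{\alpha,Q}$. Choose a covering family $g_1,\dots,g_N$ whose supports have diameter less than $\theta$. Let $V_j$ be the span of those $f_{\alpha,Q}$ for which $Q$ does not meet $\supp g_j$. Then $g_j(\bv)V_j=0$.

Suppose that $|h|_{V_j}=0$. For each $\alpha$ and each color, at most one cube has $\omega(f_{\alpha,Q},h)\ne0$. By Lemma~\ref{lem:quiet}(a), $\cT_\theta^\dagger(W(h))=\lambda W(h)$ for some number $\lambda$. If $\lambda\ne0$, then $|\omega(f_{\alpha,Q},h)|\le\eta'$ for all $\alpha$ and $Q$. In that case $|\omega(a_\alpha,h)|\le2^d\eta'$ for all $\alpha$, so $|h|_V\le\eta$ and $\cJ$ is diagonal at $h$. In either case $(\cT_\theta\circ\cJ)^\dagger(W(h))=\lambda\,\cJ^\dagger(W(h))$ is a multiple of $W(h)$. Proposition~\ref{prop:crit} now applies to $\cT_\theta\circ\cJ$.
\end{proof}

\section{Proofs for massive fields and impossibility results}
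\label{app:rest}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Localizability is clear from \eqref{eq:seq}. Fix a Sorkin pair and $h\in L(R_2)$. If no $C_i$ meets $J^+(R_1)$, then \eqref{eq:strong} holds with $R_2'=R_2\cup C_1\cup\dots\cup C_r$. Otherwise let $j$ be the first index for which $C_j$ meets $J^+(R_1)$.

For $i>j$ the cone $C_i$ lies in the future of every point of $C_j$, hence in $J^+(R_1)$. It therefore does not meet $J^-(R_2)$. It does not meet $J^+(R_2)$ either, by the definition of a Sorkin pair. Thus $U_i$ commutes with $W(h)\otimes\id$. Next, \eqref{eq:weyl} gives
\[
 U_j^*(W(h)\otimes\id)U_j=W(h)\otimes u_j^*e^{\im\omega(a_j,h)\Pi_j}u_j .
\]
The cones $C_i$ with $i<j$ are spacelike to $R_1$. Hence \eqref{eq:strong} holds with $R_2'=R_2\cup C_1\cup\dots\cup C_{j-1}$.

For the second claim it suffices to approximate the isometries \eqref{eq:kn}. By the Lie product formula, the exponential there is a norm limit of finite products of factors
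\[
 \exp\big(\im\,(c\,W(a)\otimes|k\rangle\langle0|+\mathrm{h.c.})\big)
 =G\,\big(\id\otimes e^{\im(c|k\rangle\langle0|+\mathrm{h.c.})}\big)\,G^*,\qquad
 G=e^{\im\hat\phi(a)\otimes|k\rangle\langle k|}.
\]
Such a product has the form \eqref{eq:seq}, except that the $a_i\in L$ are not yet localized in successive cones. It is jointly strongly continuous in the $a_i$.

It therefore suffices, given $t_{i-1}$, to approximate $a_i$ arbitrarily well in $L(C_i)$ by a suitable choice of $t_i$. Since $m>0$, we have $|\bk|/E(\bk)<1$ everywhere. Hence $g(\bv)a_i$ is arbitrarily close to $a_i$ for a suitable $g$ with compact support in the open unit ball. By Lemma~\ref{lem:vel}, so is $P_{g,\tau}a_i$ for large $\tau$. Its data at time $\tau$ are then supported in $|\by|<\tau-t_{i-1}$, and we take $t_i=2\tau-t_{i-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Let $V\subset L(D_\ell)$ and $T=2\tau+2\ell$. Let $P$ multiply the data at time $\tau$ by $\kappa(|\by|-\tau)$, where $\kappa$ is smooth, vanishes below $-2\ell$ and equals one above $-\ell$. By \eqref{eq:shell} and the argument following it, $P$ alone is a screen for $(D_\ell,D_T)$ when $\tau>2\ell$.

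We claim that the norm $\epsilon(\tau)$ of $P:V\to\fh$ decays faster than any power. Each derivative of $a\in V$ at $(\tau,\by)$ is a sum of two integrals $\int e^{\im(\bk\cdot\by\pm\tau E)}w(\bk)\,\xd\bk$ with Schwartz functions $w$. Split them smoothly at $|\bk|\sim\tau^{1/8}$. The outer parts decay faster than any power. On the inner parts, for $|\by|\ge\tau-2\ell$ and large $\tau$, the derivative of the phase in the direction $\by/|\by|$ is at least
\[
 \tau(1-|\bk|/E)-2\ell\ge\frac{\tau m^2}{2E^2}-2\ell\ge c\,\tau^{3/4}.
\]
The higher derivatives of the phase are $O(\tau)$. Thus $n$ integrations by parts give the bound $O(\tau^{-n/2})$. The data of $Pa$ occupy a volume $O(\tau^d)$, and their $H^1\oplus L^2$ norm controls the norm in $\fh$. This proves the claim.

Apply Proposition~\ref{prop:comp} and Theorem~\ref{thm:screen} with $N=1$, $V_1=V$ and $\eta=\sqrt{\epsilon(\tau)}+e^{-\tau}$, and set $\cI_T=\cS\circ\cJ_\eta$. Then $\delta_\eta=O(\eta)$. Let $K$ be the isometry of $\cJ$. A displacement by $z$ changes $K\sigma K^*$ in trace norm by at most $2\big(\tr(\cJ_*(\sigma)\hat\phi(z)^2)\big)^{1/2}$. This is $O(\|z\|)$ by the assumption on the particle number. By \eqref{eq:noise} and \eqref{eq:split}, the total error is $O(\eta+\epsilon(\tau)/\eta)=O(\eta)$.
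\end{proof}

For the last proof we use null coordinates $u=t-x^1$ and $v=t+x^1$. Given a bounded region $R$, choose $v_0$ with $|v|<v_0$ on $R$. For every $s\in\R$, the wedges
\begin{equation}
 R_1(s)\defeq\{u>s,\ v<-v_0\},\qquad R_2(s)\defeq\{u<s,\ v>v_0\}
\end{equation}
form a Sorkin pair for $R$.

\begin{lem}\label{lem:wedge}
Let $(d,m)\ne(1,0)$, $0\ne f\in L(D_\ell)$ and $v_0\ge\ell$. There is an $s$ such that $f$ vanishes identically on neither $R_1(s)$ nor $R_2(s)$.
\end{lem}
\begin{proof}
Suppose that $f$ vanishes on both wedges for some $s$. Then $f$ and all its derivatives have compact support on the plane $u=s$. The field equation reads $4\partial_u\partial_vf=(\Delta_\perp-m^2)f$. On that plane, integration by parts gives
\[
 (\Delta_\perp-m^2)^{k+1}\int v^kf\,\xd v=4^{k+1}\int v^k\,\partial_v^{k+1}\partial_u^{k+1}f\,\xd v=0 .
\]
The operator $\Delta_\perp-m^2$ is injective on compactly supported functions of the transverse coordinates. For $d=1$ it is the non-zero number $-m^2$. Hence all moments in $v$ vanish, and $f=0$ on the plane.

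It follows that the products of $f$ with the characteristic functions of $u>s$ and of $u<s$ are distributional solutions. The first vanishes for $t<(s-v_0)/2$ and the second for $t>(s+v_0)/2$. By uniqueness for the Cauchy problem both are zero, contradicting $f\neq0$.

The two open sets $\{s:f|_{R_i(s)}\ne0\}$, $i=1,2$, therefore cover $\R$. Neither is all of $\R$, since $f$ vanishes on $R_1(\ell)$ and on $R_2(-\ell)$. Both are thus non-empty, and they intersect because $\R$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Conjugation with $W(h)$ shifts $\hat\phi(f)$ by $\omega(h,f)$. Hence
\begin{equation}
 W(h)^*\,\cL^\dagger(W(h))=\id-\chi_I(\hat\phi(f)),
 \label{eq:sign}
\end{equation}
where $I$ is the interval between $0$ and $-\omega(h,f)$. The spectral measure of $\hat\phi(f)$ is equivalent to Lebesgue measure. If $\omega(h,f)\ne0$ and $\omega(g,f)\ne0$, the operator \eqref{eq:sign} therefore does not commute with $W(g)$.

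On the other hand, $\cI_n\to\cL$ implies $\cI_n^\dagger(W(h))\to\cL^\dagger(W(h))$ weakly. It thus suffices in each case to find such $g$ and $h$ for which $W(h)^*\cI_n^\dagger(W(h))$ commutes with $W(g)$ for all $n$.

In case (a) this operator is a multiple of the identity by \eqref{eq:rd}, for every $h$.

In case (b), Lemma~\ref{lem:wedge} provides $g\in L(R_1(s))$ and $h\in L(R_2(s))$ that pair non-trivially with $f$. The commutation follows from \eqref{eq:ct}.

In case (c), write $f=f(u)$ and choose $s$ with $f'(s)\ne0$. For right-moving solutions, $\omega(g,f)=2\int gf'\,\xd u$. There are thus compactly supported profiles $g(u)$ in $u>s$ and $h(u)$ in $u<s$ that pair non-trivially with $f$. For every $v_0$, the data of $g$ at early times lie in $R_1(s)$ and those of $h$ at late times lie in $R_2(s)$. The same $g$ and $h$ therefore belong to a Sorkin pair for every bounded region, and \eqref{eq:ct} applies to every $\cI_n$.
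\end{proof}

\end{document}
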